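\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\dist}{dist}

\title[Triangulations of definable maps]{Triangulations of definable maps\\ with fiberwise Thom stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiota proved that a definable Thom $C^1$ map between closed subsets of real Euclidean spaces is triangulable. We prove this over any real closed field, for continuous maps, under conditions on the fibers alone, and over any sufficiently fine triangulation of the target. We deduce a necessary and sufficient condition for an arbitrary definable map to be triangulable, simultaneous triangulations of composed Thom maps, and uniform bounds.
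\end{abstract}

\maketitle

\section{Introduction}
Fix an o-minimal expansion of a real closed field $R$. All sets and maps are definable with parameters, partitions and simplicial complexes are finite, compact means closed and bounded, and limits are taken in the $\epsilon$-$\delta$ sense. A {\it triangulation} $\tau:X\to|K|$ of a set $X\subset R^m$ is a homeomorphism onto a union of open simplexes of a complex $K$. It is {\it compatible} with a partition of $X$ if the image of each part is such a union. A continuous map $f:X\to Y$ is {\it triangulable} if there are triangulations $\tau:X\to|K|$ and $\pi:Y\to|L|$ such that $\pi\circ f\circ\tau^{-1}$ extends to a simplicial map $K\to L$.

A {\it Whitney stratification} is a partition into $C^1$ submanifolds with the following property. Let $S\ne S'$ be strata, and let $x\in S$ and $x'\in S'$ tend to $x_0\in S$. Then the distance to $T_{x'}S'$ tends to $0$, (a) from each vector of $T_{x_0}S$, and (b) from $(x'-x)/|x'-x|$. A field $x\mapsto V_x$ of linear subspaces of $R^m$ is {\it lower semicontinuous} at $x_0$ if $\dist(v,V_x)\to0$ as $x\to x_0$ for every $v\in V_{x_0}$. Suppose that $f$ extends to a $C^1$ map near $X$. A {\it Thom $C^1$ stratification} $f:\{X_i\}\to\{Y_j\}$ consists of Whitney stratifications of $X$ and $Y$ such that each $X_i$ is mapped submersively into some $Y_j$ and the field
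$$
V_x=T_x\big(X_i\cap f^{-1}(f(x))\big),\qquad x\in X_i,
$$
is lower semicontinuous on $X$. The last requirement is Thom's condition $a_f$.

Thom conjectured that proper smooth maps with such stratifications are triangulable. After work of Hardt \cite{H}, Verona \cite{V} and Teissier \cite{Te}, Shiota proved the conjecture in \cite{S2}. He then removed properness in the definable case.

\begin{thm}[Shiota \cite{S3}]\label{old}
Let $R=\R$, and let $X\subset\R^m$ and $Y\subset\R^n$ be closed. A definable map $X\to Y$ with a definable Thom $C^1$ stratification is triangulable.
\end{thm}

We ask how much of this hypothesis is needed, and which definable maps are triangulable. For a continuous map $f:X\to Y$, call a partition $\{X_i\}$ of $X$ a {\it fiberwise Thom stratification} if
\begin{itemize}
\item[(F1)] for each $y\in Y$, the sets $X_i\cap f^{-1}(y)$ form a Whitney stratification of $f^{-1}(y)$;
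\item[(F2)] the field $V$ is lower semicontinuous on $X$.
\end{itemize}
The map need not be differentiable, the $X_i$ need not be manifolds, $Y$ is not stratified, and no uniformity in $y$ is required in (F1). Every Thom $C^1$ stratification has these properties (lemma \ref{classical}).

\begin{thm}\label{main}
Let $X\subset R^m$ be locally closed, let $Y\subset R^n$ be arbitrary, and let $f:X\to Y$ be a continuous map with a fiberwise Thom stratification $\{X_i\}$. Then $f$ is triangulable.

More precisely, $Y$ has a partition $\{Y_j\}$ with the following property. For every triangulation $\pi:Y\to|L|$ compatible with $\{Y_j\}$ there is a triangulation $\tau:X\to|K|$ compatible with $\{X_i\}$ such that $\pi\circ f\circ\tau^{-1}$ extends to a simplicial map from $K$ to a subdivision of $L$. If $f$ is proper and $f:\{X_i\}\to\{Y_j\}$ is a Thom $C^1$ stratification, then this $\{Y_j\}$ has the property.
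\end{thm}

Local closedness cannot simply be omitted, by an example in \cite{S3}. There is nevertheless an exact criterion for arbitrary $X$. Let $L$ be a complex. For each $\sigma\in L$ take a compact set $F_\sigma$ and any subset $E_\sigma\subset F_\sigma$. For each face $\sigma'\le\sigma$ take a continuous map $p_{\sigma'\sigma}:F_\sigma\to F_{\sigma'}$, subject only to
$$
p_{\sigma\sigma}=\id,\qquad p_{\sigma''\sigma'}\circ p_{\sigma'\sigma}=p_{\sigma''\sigma}.
$$
Glue the sets $\sigma\times F_\sigma$ by identifying $(y,e)$ with $(y,p_{\sigma'\sigma}(e))$ for $y\in\sigma'$. The resulting iterated mapping cylinder $\Cyl(F)$ is a compact definable set (section 5). Let $\Cyl(E)$ be the union of its subsets $\Int\sigma\times E_\sigma$. We call the projection of $\Cyl(E)$ to any union of open simplexes of $L$ containing its image a {\it cylindrical map}. Two maps are {\it equivalent} if they differ by homeomorphisms of the sources and of the targets.

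\begin{thm}\label{criterion}
For a continuous map $f$ between arbitrary definable sets the following conditions are equivalent.
\begin{itemize}
\item[(i)] $f$ is triangulable.
\item[(ii)] $f$ is equivalent to a cylindrical map.
\item[(iii)] $f$ is equivalent to a restriction $X'\to Y'$ of a continuous map between compact sets which has a fiberwise Thom stratification, where $X'$ is a union of strata.
\end{itemize}
\end{thm}

The freedom to prescribe $\pi$ in theorem \ref{main} allows us to treat compositions.

\begin{cor}\label{tree}
Let Whitney stratified sets $X_v$ be indexed by the vertices of a finite rooted tree. For each vertex $v$ with parent $v'$, let $f_v:X_v\to X_{v'}$ be a map for which the given stratifications form a Thom $C^1$ stratification. Assume that $X_v$ is locally closed unless $v$ is the root, and that $f_v$ is proper unless $v'$ is the root. Then the $X_v$ have triangulations, compatible with their strata, for which all the $f_v$ extend to simplicial maps.
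\end{cor}

The freedom to choose $R$ gives uniformity, also over $\R$. For comparison, polynomial maps of bounded degree can have infinitely many topological types \cite{N}.

\begin{cor}\label{uniform}
In a definable family of maps and partitions satisfying the hypotheses of theorem \ref{main}, all members are triangulated by finitely many simplicial maps, with $\tau$ and $\pi$ depending definably on the parameter. In particular there are finitely many equivalence classes. In the semialgebraic case the sizes of $K,L$ and the complexities of $\tau,\pi$ are bounded by a computable function of the complexity of $f$ and $\{X_i\}$.
\end{cor}

Four examples over $\R$ delimit these results. Write $y=(y_1,y_2)$ and $h=y_1z-y_2$.

{\it Condition (F1) alone is insufficient.} Project the surface $B=\{(y,z):h=0\}$ to the $y$-plane. The fibers are manifolds. The map is injective on a dense open set, so in a triangulation it would be injective on the closure of each open $2$-simplex of $B$. These closures cover $B$, whereas the fiber over $0$ is a line.

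{\it Condition (F2) is insufficient, even together with Whitney's condition (a).} Project
$$
X=\{(y,z,x,v)\in\R^5:v^2=x^2(x+h^2)\}
$$
to the $y$-plane, with strata $S=\{x=v=0\}$ and $W=X-S$. Then $W$ is parametrized by $x=s^2-h^2$, $v=sx$, where $s^2\ne h^2$. A vector $\xi$ of $(y,z)$-space becomes tangent to $W$ on adding a vector of the $(x,v)$-plane of length
$$
2|h\,dh(\xi)|\,\frac{|s^2-h^2|}{|(3s^2-h^2,\,2s)|}.
$$
The fraction is at most $1+|s|$, and it tends to $0$ at points of $S$ where $h\ne0$. So the length tends to $0$ at every point of $S$, and (a) and (F2) hold. Now $S$ is the closure of the set of non-manifold points of $X$. Hence in any triangulation $S$, the components of $W$ and their closures are unions of open simplexes. The closures of the components $\{|s|<h\}$ and $\{|s|<-h\}$ meet exactly in $B\times\{0\}$. So the projection is not triangulable.

{\it Properness is needed in corollary \ref{tree}.} The submersions $\R^3-B\to\R^3\to\R^2$ have no simultaneous triangulation, since it would triangulate $B\to\R^2$.

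{\it Conditions (F1) and (F2) are weaker than the hypothesis of theorem \ref{old}, even for a linear projection of a closed set.} Project $X=\{(y,t,z,w):t\ge0,\ w=h\sqrt t\}$ to $(y,t)$-space. Both conditions hold with one stratum. Suppose there were a Thom $C^1$ stratification. The boundary $\{t=0\}$ would locally be a union of strata, by the first isotopy lemma. Points with $h=\sqrt t$ show that (b) fails for the interior over the boundary at each point of $B$. So $B$ would coincide with a stratum near its generic points, and $V$ would vanish there. By lower semicontinuity $V$ would vanish on the fiber over $0$, which is a line.

Our proof does not use theorem \ref{old} or \cite{S2}. We take from \cite{S3} the device of compactifying each fiber by one point; stratifications which are Whitney only over each stratum of the target also occur in the proof there. We do not address the question about non-definable maps raised in \cite{S3}.

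\section{Thom families}
Until the proof of theorem \ref{main} we assume that the structure is $\omega$-saturated. We use the basic theory in \cite{D} freely, and in particular two principles.

(U) {\it If for each $t\in T$ there is a definable object with a given first-order property relative to $t$, then these objects can be chosen in a definable family.} Indeed, the points $t$ for which a fixed formula, with suitable parameters, defines such an object form a definable set. These sets cover $T$ and are defined over one finite set. By saturation finitely many of them cover $T$, and definable choice applies.

(G) {\it Let $A\subset T\times R^N$, and let $\phi$ be a map on $A$ which is continuous on each fiber $A_t$. Then $T$ has a partition such that for each part $T'$ the map $\phi$ is continuous on $A|_{T'}$, the closure of $A|_{T'}$ has fiber $\overline{A_t}$ at each $t\in T'$, and every point of $A|_{T'}$ lies on a continuous section $T'\to A$.} This follows from piecewise continuity and Hardt's triviality theorem (\cite{D}, Chapters 6 and 9), and needs no saturation.

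A {\it family} over $Y$ is a set $X\subset Y\times R^m$ with a partition into {\it strata} $S$ whose fibers $S_y$ are $C^1$ submanifolds of $R^m$. Put $V_a=T_xS_y$ for $a=(y,x)\in S$. The family is {\it proper} if $X$ is closed in $Y\times R^m$ and has bounded image in $R^m$. An {\it isomorphism} is a homeomorphism over $Y$ carrying each stratum onto the corresponding stratum. A continuous map $h:Z\to Y$ gives the pull-back $h^*X=\{(z,x):(h(z),x)\in X\}$.

A continuous map on an open subset of $Y\times R^m$ is {\it vertically $C^1$} if its differential in $x$, denoted by $d$, exists and is continuous in $(y,x)$. The implicit function theorem in $x$ holds for such maps with continuous dependence on $y$. (A definable contraction of a closed ball has a fixed point, found by minimizing the displacement.)

Let $a\in S$ and $k=\dim V_a$. A {\it gauge} at $a$ is a pair of vertically $C^1$ maps $w:U\to R^{m-k}$ and $\rho:U\to[0,\infty)$ on a neighborhood $U$ of $a$ in $Y\times R^m$ such that
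\begin{itemize}
\item[(1)] $dw$ is surjective and $S\cap U=w^{-1}(0)=X\cap\rho^{-1}(0)$;
\item[(2)] $d\rho|_{V_b}\ne0$ for $b\in X\cap U-S$;
\item[(3)] the field $V\cap\ker d\rho$ on $X\cap U$ is lower semicontinuous at $a$.
\end{itemize}
Note that $d\rho=0$ on $S\cap U$. This is a local form, with parameters, of Bekka's condition (c) \cite{Be}. We say $X$ is {\it equisingular} if it has a gauge at every point, and {\it equisingular over} $Y'\subset Y$ if $X|_{Y'}$ is equisingular. We call $X$ a {\it Thom family} if $V$ is lower semicontinuous on $X$ and $X$ is equisingular over each single point of $Y$. All these properties, and properness, are preserved by pull-back.

Two simple facts will be used repeatedly.

(A) {\it Let a field of subspaces $E$ be lower semicontinuous at $a$, and let $\lambda$ be a continuous field of linear forms with $\lambda|_{E_a}\ne0$. Then $\lambda|_E\ne0$ near $a$, and $E\cap\ker\lambda$ is lower semicontinuous at $a$.} To see this, take $v,v_0\in E_a$ with $\lambda(v)=0$ and $\lambda(v_0)=1$, approximate them by $v',v_0'\in E_b$, and use $v'-\lambda(v')v_0'/\lambda(v_0')$.

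(B) {\it A family over a point has a gauge at each isolated point $x_0$ of a stratum.} Take $w=x-x_0$ and $\rho=|x-x_0|^2$. Condition (2) holds near $x_0$ because a definable $C^1$ function on a manifold has finitely many critical values, and (3) is vacuous.

\begin{lem}\label{classical}
Let $X\subset R^m$ be Whitney stratified, and let a $C^1$ map $f$ send each stratum submersively into a $C^1$ manifold $Y$. Then (F1) holds, and the graph $\{(f(x),x):x\in X\}$ is an equisingular Thom family over $Y$.
\end{lem}

\begin{proof}
Work near a point $x_0$ of a stratum $S$, and put $a=(f(x_0),x_0)$. By a linear projection we may assume $Y$ is open in $R^l$. Choose $l$ vectors of $T_{x_0}S$ which $df$ maps to a basis. By (a) they are approximated by vectors tangent to the stratum through any nearby $x$. Subtracting combinations of the latter, we obtain the following as $x\to x_0$: if a bounded vector $v$ is within $o(1)$ of the tangent space of the stratum at $x$, and $df(v)=o(1)$, then $\dist(v,V_x)=o(1)$. This applies to vectors of $V_{x_0}$. By (b) it also applies to unit secants joining $x\notin S$ to nearby points of $S$ in the same fiber. Thus (F1) and (F2) hold.

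In suitable coordinates $x=(z,x'')$, the graph of $f|_S$ is given near $a$ by $x''=\theta(y,z)$ with $\theta$ of class $C^1$. Put $w=x''-\theta(y,z)$ and $\rho=|w|^2$. Then (1) holds. At a nearby point $b$ of another stratum, $\ell=(0,w/|w|)$ is a secant as above, so $\ell'=\ell+o(1)$ for some $\ell'\in V_b$. The form $\lambda=d\rho/(2|w|)$ is bounded, $\lambda(\ell)=1$, and $\lambda(v)=o(1)$ for $v\in V_a$. Hence $\lambda(\ell')\to1$, which gives (2). If $v'\in V_b$ approximates $v\in V_a$, so does $v'-\lambda(v')\ell'/\lambda(\ell')$. This gives (3).
\end{proof}

Applying the lemma with $Y$ a point, we see that the graph of any map with a fiberwise Thom stratification is a Thom family.

\begin{lem}\label{generic}
The base of a Thom family has a partition such that the family is equisingular over each part.
\end{lem}

\begin{proof}
By (U) choose, definably in $a=(y,x)\in X$, a gauge $(w_a,\rho_a)$ of the fiber $X_y$ at $x$, defined on the ball of radius $\delta(a)$ about $x$. For $x'\in X_y$ in this ball, let $\epsilon(a,x')\in[0,1]$ be the greatest distance from a vector in the unit ball of $V_a$ to $V_{(y,x')}\cap\ker d\rho_a$. By (3), $\epsilon(a,x')\to0$ as $x'\to x$.

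Apply (G) with $X$ as parameter space. We can divide each stratum into sets $A$ on which $\dim V$ is constant, $\delta$ is continuous, and $w_a(x')$, $\rho_a(x')$ and their differentials are continuous in $(a,x')$. By the assertion on closures, applied to the graph of $\epsilon$, we can also arrange that $\epsilon(a',x')\to0$ as $(a',x')\to(a,x)$ with $a,a'\in A$.

By (G) again, partition $Y$ so that each $a\in A$ over a part $Y_j$ lies on a continuous section $s:Y_j\to A$. Then $w(y,x')=w_{s(y)}(x')$ and $\rho(y,x')=\rho_{s(y)}(x')$ are vertically $C^1$ near $a$ in $Y_j\times R^m$, and satisfy (1) and (2). For $(y,x')\in X|_{Y_j}$ near $a$, a given vector of $V_a$ is close to $V_{s(y)}$ by lower semicontinuity. It is therefore close to $V_{(y,x')}\cap\ker d\rho$, by the property of $\epsilon$. This proves (3).
\end{proof}

A {\it critical point} of a vertically $C^1$ function $g$ on a Thom family is a point $a\in X$ with $dg|_{V_a}=0$. The critical set is closed in $X$ by (A).

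\begin{lem}\label{cut}
Let a Thom family $X$ have a gauge at $a$. Let $h$ be vertically $C^1$, with $h(a)=0$ and $a$ not critical. Then $X\cap\{h=0\}$ and $X\cap\{h\le0\}$ have gauges at $a$, the strata being divided according to the sign of $h$.
\end{lem}

\begin{proof}
Let $(w,\rho)$ be a gauge at $a\in S$. In both cases we take $((w,h),\rho+h^2)$. Condition (1) is clear. By (A) and (3), $dh$ is non-zero on $V\cap\ker d\rho$ near $a$, and $V\cap\ker d\rho\cap\ker dh$ is lower semicontinuous at $a$. The new field in (3) contains this one and equals it at $a$, so (3) holds. Off $S$ the map $(dh,d\rho):V\to R^2$ is surjective, which gives (2) there. On $S\cap\{h<0\}$ we have $d(\rho+h^2)=2h\,dh$, which is non-zero on $V$.
\end{proof}

If the critical set $\Sigma$ of $g$ has finite fibers over $Y$, we define a family over $Y\times R$ by
$$
X^g=\{(y,g(y,x),x):(y,x)\in X\},
$$
with strata given by the sets $S\cap\Sigma$ and $S-\Sigma$. Its fiber over $(y,c)$ has dimension at most $\max(\dim X_y-1,0)$.

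\begin{lem}\label{slice}
Let $X$ be a proper Thom family over $Y$. There is a polynomial $g$ on $R^m$ whose critical set $\Sigma$ has finite fibers. Then $X^g$ is a proper Thom family, and the image $D$ of $\Sigma$ in $Y\times R$ is closed. If $X$ is equisingular over $Y'$, then $X^g$ is equisingular over $(Y'\times R)-D$.
\end{lem}

\begin{proof}
Let $q=\dim Y+1$. Take a finite-dimensional space $\mathcal P$ of polynomials in which the differentials at any $q$ distinct points can be prescribed. Consider the tuples $(y,x_1,\dots,x_q,g)$ such that the $x_i$ are distinct critical points of $g\in\mathcal P$ on $X_y$. A point $x_i$ of a $k$-dimensional stratum of $X_y$ has $k$ degrees of freedom and imposes $k$ linear conditions on $g$, and all these conditions are independent. So the tuples form a set of dimension at most $\dim Y+\dim\mathcal P$, and its fiber over some $g$ has dimension less than $q$. This $g$ cannot have infinitely many critical points on any $X_y$.

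The tangent field of $X^g$ is $0$ on the closed set $\Sigma$ and $V\cap\ker dg$ elsewhere. It is lower semicontinuous by (A). The fibers have gauges by lemma \ref{cut} and (B). Properness of $X$ gives that of $X^g$ and the closedness of $D$. For the last assertion, apply lemma \ref{cut} to the function $g(x)-c$ on the pull-back of $X$ to $Y'\times R$.
\end{proof}

We can now state the two results behind theorem \ref{main}. Put $I=[0,1]$.

\begin{thm}\label{isotopy}
Let $X$ be a proper Thom family over $T\times I$ which is equisingular over $\{t\}\times I$ for each $t\in T$. Then $X$ is {\rm trivial}, that is, isomorphic to its pull-back by $(t,u)\mapsto(t,0)$.
\end{thm}

This is a form of Thom's second isotopy lemma. Definable isotopy lemmas over $\R$ are due to Shiota \cite{S1}. Over real closed fields, see \cite{CS} for the semialgebraic first isotopy lemma and \cite{E} for definable proper submersions.

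Let $Y$ be a union of open simplexes of a complex $L$. We say a family $X$ is {\it PL over} $Y$ if there are a compact polyhedron $P\subset|L|\times R^N$ and a homeomorphism $X\to P|_Y$ over $Y$ which carries the strata to semilinear sets.

\begin{thm}\label{PL}
Let $Y$ be a union of open simplexes of $L$. A proper Thom family over $Y$ which is equisingular over each of these open simplexes is PL over $Y$.
\end{thm}

Both proofs lower the dimension of the fibers by moving a function into the base. For theorem \ref{isotopy}, the critical values may split apart as $t$ varies, so we first make the function constant on thin slabs containing them. For theorem \ref{PL}, the induction changes the triangulation of the base, and theorem \ref{isotopy} lets us return to the given one.

\section{Proof of theorem \ref{isotopy}}
A trivialization gives {\it transports} $X_{t,u}\to X_{t,u'}$, which are continuous in all variables and equal the identity for $u=u'$. Trivializations over consecutive closed subintervals of $I$ can be concatenated. We say that $X$ is trivial over $N\subset T$ if $X|_{N\times I}$ is trivial.

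\begin{lem}\label{glue}
If a family over $T\times I$ is trivial over a neighborhood of each point of $Z\subset T$, then it is trivial over a neighborhood of $Z$.
\end{lem}

\begin{proof}
By (U), choose definably in $z\in Z$ a radius $\delta(z)$ and a trivialization $\Phi^z$ over $\{t\in T:|t-z|<\delta(z)\}$. By (G), $Z$ is a finite union of cells $C$ over which $\delta$, $\Phi^z$ and $(\Phi^z)^{-1}$ are continuous in all variables, including $z$. A cell has a retraction $r$ from an open neighborhood. Using $\Phi^{r(t)}$ over $t$, we get a trivialization over the neighborhood $\{|t-r(t)|<\delta(r(t))\}$ of $C$.

Thus $X$ is trivial over finitely many open sets $N_1,\dots,N_l$ covering $Z$. Take a partition of unity $\{\mu_i\}$ on their union, with supports in the $N_i$, and put $u_i=u(\mu_1(t)+\dots+\mu_i(t))$. Transport from $u_{i-1}$ to $u_i$ by the $i$th trivialization, and use the identity outside the support of $\mu_i$. The composite of these isomorphisms goes from $u_0=0$ to $u_l=u$.
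\end{proof}

\begin{lem}\label{morse}
Let $X$ be a proper equisingular Thom family over $I$. Then $I$ can be divided into finitely many closed intervals $J$, each admitting a vertically $C^1$ function $g$ on $J\times R^m$ and continuous functions $c_0<\dots<c_l$ on $J$, such that
\begin{itemize}
\item[(i)] $c_0<g<c_l$ on $X|_J$;
\item[(ii)] the critical set of $g$ has finite fibers and lies in the levels $g=c_i$;
\item[(iii)] each level $X\cap\{g=c_i\}$, stratified as in $X^g$, is equisingular over $J$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (i) can always be achieved by adding two constants to the list of the $c_i$. Take $g$ and $D$ from lemma \ref{slice}, and apply lemma \ref{generic} to $X^g|_D$. After finitely many points of $I$ are removed, $D$ consists over each remaining interval of disjoint graphs of continuous functions, each contained in one part. Every closed interval avoiding the removed points is then as required. So it suffices to treat a neighborhood of a given $u_0\in I$.

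Put $F=X_{u_0}$. For a point $a=(u_0,x)$ of a stratum $S$, take a gauge $(w,\rho)$ at $a$. Let $k=\dim V_a$, and take an affine map $z:R^m\to R^k$ with $z(x)=0$ and $dz$ injective on $V_a$. Then $(u,z)$ are local coordinates on $S$ at $a$. By (2) and (3),
$$
(dz,d\rho):V_b\to R^{k+1}\ \text{ is surjective for $b\in X-S$ near $a$.}\leqno(*)
$$
In particular the compact set $F^k=\{x'\in F:\dim V_{(u_0,x')}\le k\}$ coincides with $S_{u_0}$ near $x$. Call a critical point $x\in F$ of a $C^1$ function $g_0$ on $R^m$ {\it normal} if, for some such choices,
$$
g_0=q\circ z+\rho(u_0,\cdot)\quad\text{near }x,
$$
where $q$ is a $C^1$ function whose only critical point is $0$. By $(*)$, a normal critical point is isolated in the critical set on $F$.

We construct $g_0$ with only normal critical points. Suppose those in $F^{k-1}$ are normal, and hence finite in number. Surround them by small closed balls containing no other critical points. Let $\chi$ be a $C^1$ function which is $0$ near the centers and $1$ outside the balls, and replace $g_0$ by $g_0+\chi\ell$, where $\ell$ is a linear form. If $\ell$ is small, no new critical point appears in the balls or on $F^{k-1}$. Indeed, by lower semicontinuity and curve selection, the norm of $dg_0|_V$ has a positive lower bound on any compact subset of $F$ without critical points. The pairs $(x,\ell)$ such that $x$ is critical for $g_0+\ell$ form a set of dimension at most $m$. So for generic small $\ell$ the new $g_0$ has finitely many critical points on $F$.

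At each critical point $x\in F^k-F^{k-1}$, write $g_0=q\circ z$ on $S_{u_0}$ near $x$, and replace $g_0$ by
$$
g_0+\chi_x\big(q\circ z+\rho(u_0,\cdot)-g_0\big).
$$
Here $\chi_x$ is a $C^1$ function with small support which equals $1$ near $x$. This changes nothing on $F^k$ or near $F^{k-1}$, and it makes $x$ normal. Induction on $k$ gives the required $g_0$.

Let $x$ run through the critical points of $g_0$, with corresponding functions $\rho_x$. Choose new functions $\chi_x$ with small disjoint supports, and for $u$ near $u_0$ set
$$
g(u,\cdot)=g_0+\sum_x\chi_x\big(\rho_x(u,\cdot)-\rho_x(u_0,\cdot)\big).
$$
Then $g=q\circ z+\rho$ on a neighborhood $U$ of each $(u_0,x)$. Since $X$ is proper and the critical set is closed, all critical points over a small interval $J$ about $u_0$ lie in these neighborhoods. By $(*)$, those in $U$ form the arc $C=\{z=0,\ w=0\}$, on which $g$ has the constant value $c=q(0)$. This gives (ii).

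By lemma \ref{cut}, it remains to find a gauge for the level $g=c$ along $C$. We take $((z,w),|z|^2)$. On this level $z=0$ implies $\rho=0$, so (1) holds. Condition (3) is vacuous. Let $b$ be a point of the level in $U-C$. If $b\notin S$, then $(*)$ gives $v\in V_b$ with $dz(v)=z(b)$ and $dg(v)=0$, so $d|z|^2(v)\ne0$. If $b\in S$, we use the fact that $|z|^2$ has no critical point near $0$ on the manifold $\{q=c\}-\{0\}$, which does not depend on $u$. Thus (2) holds if $U$, and then $J$, were chosen small enough.
\end{proof}

\begin{proof}[Proof of theorem \ref{isotopy}]
The empty family is trivial. Otherwise let $d$ be the greatest dimension of a fiber, and put
$$
A=\{t\in T:\dim X_{t,u}=d\text{ for some }u\},\qquad e=\dim A.
$$
We use induction on the {\it type} $(d,e)$, ordered lexicographically. Assume the theorem for all smaller types. By lemma \ref{glue} it suffices to prove the following, which we do by induction on $k$.

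$(P_k)$ {\it If $X$ is as in the theorem, has type at most $(d,e)$, and satisfies $\dim X_{t_0,u}\le k$ for all $u$, then $X$ is trivial over a neighborhood of $t_0$.}

We may assume that the type is exactly $(d,e)$.

{\it Case $k=0$.} For small $r>0$, the sphere $\{t\in T:|t-t_0|=r\}$ meets $A$ in a set which is empty or has dimension less than $e$. So the family over this sphere has smaller type and is trivial. By (U) and (G), the trivializations and their inverses can be chosen jointly continuous for $r$ in an interval $(0,\delta)$. Hence $X$ is trivial over a punctured neighborhood of $t_0$.

Over $t_0$ we have $V=0$. By (1) and (2), the compact set $X|_{\{t_0\}\times I}$ is locally the graph of a continuous function of $u$. It is therefore a disjoint union of graphs of continuous maps $\gamma_1,\dots,\gamma_s:I\to R^m$, each lying in one stratum. For small $\epsilon>0$ the tubes $|x-\gamma_j(u)|<\epsilon$ are disjoint. By properness they contain $X|_{\{t\}\times I}$ for all $t$ near enough to $t_0$. Since $I$ is definably connected, each trajectory of the transports over such $t$ stays in one tube. As $\epsilon$ is arbitrary, the transports extend continuously to $t_0$ by $\gamma_j(u)\mapsto\gamma_j(u')$. This proves $(P_0)$.

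{\it Case $k>0$.} We may assume $k\le d$. Apply lemma \ref{morse} over $\{t_0\}\times I$. By concatenation we may assume $J=I$. Regard $g$ and the $c_i$ as independent of $t$. Let $\omega(r)$ be the supremum of $\min_i|g-c_i|$ over the critical points of $g$ in $X$ with $|t-t_0|\le r$, or $0$ if there are none. Properness and closedness of the critical set give $\omega(r)\to0=\omega(0)$ as $r\to0$. After shrinking $T$ about $t_0$, the function
$$
\eta(t)=\omega(|t-t_0|)+|t-t_0|
$$
is continuous, $2\eta<c_{i+1}-c_i$ for all $i$, and $c_0<g<c_l$ on $X$. Let $\Sigma_0$ be the set of critical points over $t_0$. All other critical points lie in the open subset $O=\bigcup_i\{|g-c_i|<\eta\}$ of $X$.

Define a continuous function $\nu:X\to[0,l]$ by
$$
\nu=\begin{cases}
i&\text{if }|g-c_i|\le\eta,\\[2pt]
i+\dfrac{g-c_i-\eta}{c_{i+1}-c_i-2\eta}&\text{if }c_i+\eta\le g\le c_{i+1}-\eta.
\end{cases}
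$$
Put $T'=T\times[0,l]$, and let $X'$ be the graph of $\nu$, regarded as a proper family over $T'\times I$. Its strata are the sets $S\cap\Sigma_0$, $S\cap O$ and $S-\Sigma_0-O$. On these its tangent field $V'$ is $0$, $V$ and $V\cap\ker dg$, respectively. Lower semicontinuity of $V'$ is clear at points of the first two kinds. A point of the third kind is not critical, and $V'\supset V\cap\ker dg$ near it, so (A) applies.

Next consider $X'$ over a segment $\{(t,s)\}\times I$. If $s$ is not an integer, it is a non-critical level of $g$ in $X|_{\{t\}\times I}$, at a height depending continuously on $u$. If $s=i$ and $t\ne t_0$, it is the slab $|g-c_i|\le\eta(t)$, whose two boundary levels are non-critical. In both cases it is equisingular by lemma \ref{cut}. If $s=i$ and $t=t_0$, it is equisingular by lemma \ref{morse}(iii). So $X'$ satisfies the hypotheses of the theorem.

The fibers of $X'$ have dimension at most $d$, and those of dimension $d$ occur only over $A\times\{0,1,\dots,l\}$. Hence $X'$ has type at most $(d,e)$. Since $\eta(t_0)=0$, its fibers over the points $(t_0,s)$ have dimension at most $k-1$. By $(P_{k-1})$ and lemma \ref{glue}, $X'$ is trivial over a neighborhood of $\{t_0\}\times[0,l]$. This neighborhood contains $N\times[0,l]$ for some neighborhood $N$ of $t_0$. Forgetting the coordinate $\nu$, we obtain a trivialization of $X$ over $N$.
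\end{proof}

\section{Proofs of theorems \ref{PL} and \ref{main}}
We quote two results on polyhedra over $R$. First, a PL map between compact polyhedra becomes simplicial after subdivisions, which can be chosen compatible with given semilinear subsets. The same holds simultaneously for a finite tree of PL maps directed towards its root (\cite{RS}, Theorem 2.15; for ordered fields see the proof of Lemma 1.1 in \cite{S4}). The second result is Baro's normal triangulation theorem \cite{Ba}. Given a complex $L$ and a definable partition of $|L|$, there are a subdivision $L_1$ of $L$ and a homeomorphism $\kappa$ of $|L|$ which preserves each open simplex of $L$ and carries each open simplex of $L_1$ into one part.

Continuous maps $h_0,h_1:Z\to|L|$ have the {\it same carriers} if $h_0(z)$ and $h_1(z)$ lie in the same open simplex for every $z$.

\begin{lem}\label{carrier}
Let $h_0$ and $h_1$ have the same carriers.
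\begin{itemize}
\item[(i)] If $X$ and $Y$ are as in theorem \ref{PL} and the $h_i$ take values in $Y$, then $h_0^*X\cong h_1^*X$.
\item[(ii)] If $p:K\to L$ is simplicial, there is a homeomorphism $h_0^*|K|\to h_1^*|K|$ over $Z$ which preserves the pull-back of each open simplex of $K$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply theorem \ref{isotopy} to the pull-back of $X$ by the homotopy $(1-u)h_0+uh_1$. For (ii), use barycentric coordinates and send $(z,\sum s_vv)$ to $(z,\sum s'_vv)$, where
$$
s'_v=s_v\,h_1(z)_{p(v)}/h_0(z)_{p(v)},
$$
and $s'_v=0$ if the denominator vanishes. This map is continuous because $0\le s'_v\le h_1(z)_{p(v)}$. Exchanging $h_0$ and $h_1$ gives its inverse.
\end{proof}

\begin{lem}\label{return}
Let $X$ be as in theorem \ref{PL}, with $Y=|L|$. If $\phi^*X$ is PL over $|M|$ for some complex $M$ and homeomorphism $\phi:|M|\to|L|$, then $X$ is PL over $|L|$.
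\end{lem}

\begin{proof}
Put $h=\phi^{-1}$. After subdividing $M$, we have $X\cong h^*|K|$ for a simplicial map $K\to M$, the strata corresponding to unions of open simplexes. By the normal triangulation theorem, choose $L_1$ and $\kappa$ so that for each $\sigma\in L_1$ there is $\mu(\sigma)\in M$ with $h\kappa(\Int\sigma)\subset\Int\mu(\sigma)$. By continuity, $\mu$ preserves the face relation. Sending the barycenter of $\sigma$ to that of $\mu(\sigma)$ thus defines a simplicial map $\psi$ between the barycentric subdivisions of $L_1$ and $M$. It maps $\Int\sigma$ into $\Int\mu(\sigma)$, so $\psi$ and $h\kappa$ have the same carriers in $M$. The two parts of lemma \ref{carrier} give
$$
X\cong\kappa^*X\cong(h\kappa)^*|K|\cong\psi^*|K|.
$$
The last space is a fiber product of PL maps, and its strata are semilinear.
\end{proof}

\begin{proof}[Proof of theorem \ref{PL}]
First let $Y=|L|$. We use induction on the greatest dimension $d$ of a fiber. By lemma \ref{return} we are free to change the triangulation of $Y$.

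The case $d=0$ is the classical one of light maps; compare \cite{H} and \cite{D}, Chapter 8. Let $D\subset Y\times R^N$ be any partitioned compact set with finite fibers. Triangulate $Y$ so that over each open simplex $D$ is a disjoint union of graphs of continuous maps, each lying in one part. Each of these maps extends continuously to the closed simplex, because its set of limit values at a boundary point is finite and, by convexity of the simplex, definably connected. Over an open face the extension is again one of the graphs. Lift the barycentric subdivision to the closed graphs. A lifted simplex is determined by its vertices, since the vertex over the barycenter of the largest simplex determines the graph. So the lifts form a complex which maps simplicially to the base.

Let $d>0$, and take $g$ and $D$ from lemma \ref{slice}. Choose $C$ with $|g|<C$ on $X$. By the preceding paragraph and the definable Tietze theorem, $D$ is covered by the graphs of finitely many continuous functions $Y\to[-C,C]$. Arrange their values in increasing order and add the two constants, to get continuous functions
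$$
-C=\theta_0\le\theta_1\le\dots\le\theta_l=C.
$$
By lemma \ref{generic}, partition the union of their graphs into sets over which $X^g$ is equisingular. Choose a complex $M$ and a homeomorphism $\phi:|M|\to Y$ such that, for each $\sigma\in M$,
\begin{itemize}
\item $\phi(\Int\sigma)$ lies in an open simplex of $L$;
\item the graph of each $\theta_i$ over $\phi(\Int\sigma)$ lies in one part;
\item for each $i$, either $\theta_i<\theta_{i+1}$ or $\theta_i=\theta_{i+1}$ throughout $\phi(\Int\sigma)$.
\end{itemize}
Let $\hat\theta_i$ be linear on each simplex of the barycentric subdivision of $M$ and equal to $\theta_i\phi$ at its vertices. Then $\hat\theta_i\le\hat\theta_{i+1}$, with equality exactly where $\theta_i\phi=\theta_{i+1}\phi$. Hence
$$
H\big(y,(1-s)\hat\theta_i(y)+s\hat\theta_{i+1}(y)\big)
=\big(\phi(y),(1-s)\theta_i\phi(y)+s\theta_{i+1}\phi(y)\big),\quad s\in I,
$$
defines a bijection $H:|M|\times[-C,C]\to Y\times[-C,C]$. It is a homeomorphism, since corresponding closed bands are the same quotient of the compact set $|M|\times I$.

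Over each open simplex of $M$ consider the graphs of the $\hat\theta_i$ and the open bands between them. The family $H^*X^g$ is equisingular over each graph by construction, and over each band by lemma \ref{slice}. These sets are semilinear, so $|M|\times[-C,C]$ has a simplicial decomposition compatible with them. The fibers of $H^*X^g$ have dimension less than $d$. By induction this family is PL over $|M|\times[-C,C]$. Projecting to $|M|$, we see that $\phi^*X$ is PL over $|M|$. This completes the case $Y=|L|$.

For general $Y$, realize the barycentric subdivision of $L$ with unit coordinate vectors as vertices. Let $Y_0$ be the polyhedron of the full subcomplex spanned by the vertices lying in $Y$. It is a compact subset of $Y$. For $y\in|L|$, obtain $y^+$ by replacing the coordinates at all other vertices by $0$, and let $\lambda(y)$ be the sum of the coordinates of $y^+$. On $Y$ we have $\lambda>0$, and the map $r(y)=y^+/\lambda(y)\in Y_0$ has the same carriers in $L$ as the identity. Hence $X\cong r^*(X|_{Y_0})$ by lemma \ref{carrier}. By the compact case, $X|_{Y_0}$ is isomorphic to a compact polyhedron $P\subset Y_0\times R^N$ with semilinear strata. The cone $\hat P=\{(t,tp):t\in I,\ p\in P\}$ is a compact polyhedron, and so is
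$$
Q=\{(y,\xi)\in|L|\times R^N:(\lambda(y),y^+,\xi)\in\hat P\}.
$$
The map $(y,\xi)\mapsto(y,\lambda(y)\xi)$ is a homeomorphism $r^*P\to Q|_Y$. It carries the strata to semilinear sets, since cones over bounded semilinear sets are semilinear.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose first that the structure is $\omega$-saturated. The set $X$ is closed in an open set $\Omega\subset R^m$. By \cite{Th}, a continuous definable function on an open set can be approximated uniformly by definable $C^1$ functions. Take a $C^1$ function $\beta$ on $\Omega$ within $1$ of $2+1/\dist(x,R^m-\Omega)$, or $\beta=1$ if $\Omega=R^m$. Then
$$
j(x)=(x,\beta(x))/|(x,\beta(x))|^2
$$
is a $C^1$ embedding of $\Omega$ in $R^{m+1}-\{0\}$, and $j(X)\cup\{0\}$ is compact. Conditions (F1) and (F2) are invariant under $C^1$ embeddings. Put
$$
X^+=\{(f(x),j(x)):x\in X\}\cup(Y\times\{0\}),
$$
with $Y\times\{0\}$ as an additional stratum. On that stratum $V=0$, so lower semicontinuity is automatic there. By lemma \ref{classical} and (B), $X^+$ is a proper Thom family. Let $\{Y_j\}$ be given by lemma \ref{generic}. For any compatible triangulation $\pi$, theorem \ref{PL} shows that $X^+$ is PL over $\pi(Y)$. Make the projection $P\to|L|$ simplicial, compatibly with the strata, and restrict the homeomorphism to $X$. This gives $\tau$.

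If $f$ is proper and has a Thom $C^1$ stratification, identify $R^m$ with an open ball by a semialgebraic diffeomorphism. The graph of $f$ is then itself a proper Thom family. It is equisingular over each given $Y_j$ by lemma \ref{classical}, and we use it in place of $X^+$.

For a general structure, pass to an $\omega$-saturated elementary extension $R^*$. The hypotheses are first-order, so they persist. Over $R^*$ we obtain $\{Y_j\}$ and, by (U), a definable family of gauges witnessing equisingularity over its parts. The existence of parameters for which the formulas used define such a partition and such gauges is a first-order statement over $R$. Hence $\{Y_j\}$ can be chosen over $R$. Given a compatible $\pi$ over $R$, we find $K$, $\tau$ and the subdivision of $L$ over $R^*$. They descend to $R$ in the same way, with the same combinatorial types.
\end{proof}

\begin{proof}[Proof of corollary \ref{tree}]
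Triangulate the root compatibly with its strata and with the partitions which theorem \ref{main} provides for the maps into it. Lift this triangulation to its children. Continue along the tree by the last assertion of the theorem. We obtain a tree of PL maps between compact polyhedra, and we subdivide to make all of them simplicial.
\end{proof}

\begin{proof}[Proof of corollary \ref{uniform}]
The hypotheses hold for every parameter in an $\omega$-saturated elementary extension. Apply theorem \ref{main} and (U) there, and descend as above. In the semialgebraic case, consider the assertion that all data of complexity at most $N$ satisfying the hypotheses have a triangulation of size and complexity at most $N'$. It is a sentence in the language of ordered fields, and for each $N$ it is true for some $N'$. Tarski's decision procedure finds the least such $N'$.
\end{proof}

\section{Proof of theorem \ref{criterion}}
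We need Whitney stratifications compatible with given subsets. Their existence is proved in \cite{L} for $R=\R$, and we recall why it holds in general. By the usual descending induction on dimension, it suffices to show that, for disjoint $C^1$ manifolds $S$ and $S'$, the set where (a) or (b) fails has no interior in $S$. Choose local $C^1$ coordinates $(z,w)$ with $S=\{w=0\}$. For $x\in S'$ let $\epsilon(x)$ be the sum of the distances to $T_xS'$ from the vectors $\partial/\partial z_i$ and $(0,w/|w|)$. Both conditions hold at points of $S$ where $\epsilon\to0$.

If they fail on an open set, then (G), definable choice and cell decomposition give $c>0$, a box $Q$ and a $C^1$ map $w(z,t)$ on $Q\times(0,c)$ with $|w|=t$, $(z,w)\in S'$ and $\epsilon(z,w)>c$. For generic $z$ we have $\partial w/\partial z\to0$ as $t\to0$. Otherwise some $\partial w_j/\partial z_i$ would be bounded away from $0$ on a smaller set $Q'\times(0,c')$, contrary to the mean value theorem. Also $w$ and $\partial w/\partial t$ have the same limit direction. Hence $\epsilon(z,w(z,t))\to0$, a contradiction.

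\begin{proof}[Proof of theorem \ref{criterion}]
We first realize $\Cyl(F)$. Let all $F_\sigma$ lie in $R^N$, and put $\mathcal E=\prod_{\sigma\in L}R^N$. Embed $F_\sigma$ in $\mathcal E$ by giving $e$ the components $p_{\sigma'\sigma}(e)$ for $\sigma'\le\sigma$, and $0$ otherwise. Then $p_{\sigma'\sigma}$ is the restriction of the linear projection $p_{\sigma'}$ onto the factors indexed by the faces of $\sigma'$. For $y\in|L|$, let $\Lambda(y)$ be the linear map of $\mathcal E$ which multiplies the factor indexed by $\sigma$ by the product of the barycentric coordinates of $y$ at the vertices of $\sigma$. It depends continuously on $y$. For $y\in\Int\sigma$ we have $\Lambda(y)=\Lambda(y)p_\sigma$, and $\Lambda(y)$ is injective on the image of $p_\sigma$. Hence the maps
$$
\sigma\times F_\sigma\to|L|\times\mathcal E,\qquad(y,e)\mapsto(y,\Lambda(y)e),
$$
make exactly the required identifications, and the union of their compact images realizes $\Cyl(F)$.

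(i)$\Rightarrow$(ii). Let $p:K\to L$ be simplicial. Let $F_\sigma$ be the set of tuples $(e_v)$, indexed by the vertices $v$ of $\sigma$, such that $p(e_v)=v$ and all $e_v$ lie in one simplex of $K$. Let $p_{\sigma'\sigma}$ forget components. The map $(y,(e_v))\mapsto\sum y_ve_v$ induces a continuous bijection, hence a homeomorphism, $\Cyl(F)\to|K|$ over $|L|$. Each open simplex of $K$ corresponds to the product of some $\Int\sigma$ with a subset of $F_\sigma$. So every union of open simplexes has the form $\Cyl(E)$.

(ii)$\Rightarrow$(iii). We choose Whitney stratifications of the sets $F_\sigma\subset\mathcal E$, compatible with the $E_\sigma$, by descending induction on $\dim\sigma$. Once $F_\sigma$ is stratified, for each proper face $\sigma'$ divide its strata into auxiliary $C^1$ cells which $p_{\sigma'}$ maps submersively onto $C^1$ cells. Require the stratification of $F_{\sigma'}$ to be compatible with these images. Write $T^\sigma_e$ for the tangent space at $e$ to its stratum in $F_\sigma$. Then
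$$
T^{\sigma'}_{p_{\sigma'}(e)}\subset p_{\sigma'}(T^\sigma_e)\quad\text{for }e\in F_\sigma,\ \sigma'\le\sigma.\leqno(**)
$$
Partition $\Cyl(F)$ into the sets $\Int\sigma\times S$, where $S$ is a stratum of $F_\sigma$. Then $\Cyl(E)$ is a union of parts. Each fiber is the image of some $F_\sigma$ under a linear isomorphism, so (F1) holds.

By curve selection it suffices to check (F2) along a curve $(y(t),\Lambda(y(t))e(t))$, where $y(t)\in\Int\sigma$ and $e(t)\in F_\sigma$. By compactness, $y(t)\to y\in\Int\sigma'$ for some $\sigma'\le\sigma$, and $e(t)\to e\in F_\sigma$. By $(**)$, every vector of $V$ at the limit point has the form $\Lambda(y)v$ with $v\in T^\sigma_e$. By (a), $v$ is the limit of vectors $v(t)\in T^\sigma_{e(t)}$. Then $\Lambda(y(t))v(t)\to\Lambda(y)v$, which proves (F2).

(iii)$\Rightarrow$(i). Apply theorem \ref{main} to the map between compact sets, with $\pi$ compatible also with $Y'$, and restrict the triangulations to $X'$ and $Y'$.
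\end{proof}

\begin{thebibliography}{RS}
\bibitem[Ba]{Ba} E. Baro, {\it Normal triangulations in o-minimal structures}, J. Symbolic Logic 75 (2010), 275--288; arXiv:0710.5718.
\bibitem[Be]{Be} K. Bekka, {\it C-r\'egularit\'e et trivialit\'e topologique}, Lecture Notes in Math. 1462, Springer, 1991, 42--62.
\bibitem[CS]{CS} M. Coste and M. Shiota, {\it Thom's first isotopy lemma: a semialgebraic version, with uniform bound}, Real analytic and algebraic geometry (Trento, 1992), de Gruyter, 1995, 83--101.
\bibitem[D]{D} L. van den Dries, {\it Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem[E]{E} J. Escribano, {\it Approximation theorems in o-minimal structures}, Illinois J. Math. 46 (2002), 111--128.
\bibitem[H]{H} R. Hardt, {\it Triangulation of subanalytic sets and proper light subanalytic maps}, Invent. Math. 38 (1976/77), 207--217.
\bibitem[L]{L} T. L. Loi, {\it Verdier and strict Thom stratifications in o-minimal structures}, Illinois J. Math. 42 (1998), 347--356.
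\bibitem[N]{N} I. Nakai, {\it On topological types of polynomial mappings}, Topology 23 (1984), 45--66.
\bibitem[RS]{RS} C. P. Rourke and B. J. Sanderson, {\it Introduction to piecewise-linear topology}, Springer, 1972.
\bibitem[S1]{S1} M. Shiota, {\it Geometry of subanalytic and semialgebraic sets}, Birkh\"auser, 1997.
\bibitem[S2]{S2} M. Shiota, {\it Thom's conjecture on triangulations of maps}, Topology 39 (2000), 383--399.
\bibitem[S3]{S3} M. Shiota, {\it Triangulations of non-proper semialgebraic Thom maps}, arXiv:1006.4719.
\bibitem[S4]{S4} M. Shiota, {\it PL and differential topology in o-minimal structure}, arXiv:1002.1508.
\bibitem[Te]{Te} B. Teissier, {\it Sur la triangulation des morphismes sous-analytiques}, Publ. Math. IH\'ES 70 (1989), 169--198.
\bibitem[Th]{Th} A. Thamrongthanyalak, {\it Definable smoothing of continuous functions}, Illinois J. Math. 57 (2013), 801--815.
\bibitem[V]{V} A. Verona, {\it Stratified mappings---structure and triangulability}, Lecture Notes in Math. 1102, Springer, 1984.
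\end{thebibliography}

\end{document}
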